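\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\bl}[1]{\mathrm{#1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\begin{document}

\title{A Classification of Topological Fermionic Coset Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all anomaly-free fermionic coset models that are topological, allowing the two chiralities to carry different representations. In the known examples these representations differ only by an automorphism and by Abelian charges. We show that there are four further infinite series and eleven sporadic solutions, and that these generate all the rest. Each gives a gapped chiral version of $QCD_2$. We compute the torus partition function of the four series, and we determine all topological models with semisimple gauge group for which it equals 1.
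\end{abstract}

Coset models \cite{GKO} can be built by gauging a symmetry of free fermions without a kinetic term for the gauge field \cite{BRS}. In this form they are the infinite coupling limit of massless $QCD_2$, and they have become a standard tool for describing its infrared phases \cite{KORS,DGY}.

After Witten showed that the bosonic $G/G$ model is topological \cite{Witten}, Rossini and Schaposnik \cite{RS} studied its fermionic version, with Dirac fermions in the fundamental representation. They found a metric independent partition function, $Z=1$. This holds for $G=U(N)$, while for $SU(N)$ the baryon current survives as a free boson \cite{Affleck}. Their result raises two questions: which fermionic cosets are topological, and which of these have $Z=1$?

When both chiralities carry the same representation, the first question is answered by the symmetric space theorem of Goddard, Nahm and Olive \cite{GNO}. Delmastro, Gomis and Yu \cite{DGY} showed that the same condition, imposed on each chirality, is equivalent to a mass gap at finite coupling, and they drew up a list of gapped theories. In the chiral examples constructed there, the left and right representations differ only by an automorphism of the gauge algebra and by their Abelian charges. The vacua of gapped theories have been studied in \cite{KORS,CGS,DGPS}, and other chiral theories in \cite{DG}. As for the second question, C\'ordova and Garc\'ia-Sep\'ulveda \cite{CGS} found that $Spin(8)$ with vector left-movers and spinor right-movers has a single vacuum. Abelian examples are discussed in \cite{MTZ}.

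In this note we answer the first question completely, and the second for all semisimple gauge groups. The automorphism construction turns out not to be exhaustive. For instance, $Spin(16)\times Spin(16)$ with left-movers in the $(16,16)$ and right-movers in the $(128,1)+(1,128)$ is anomaly-free and topological. We first analyse the Abelian factors of the gauge group, then the non-Abelian ones, and finally the partition function.

The models are defined as follows. Let $K$ be a compact connected group with Lie algebra $\kk$. Left- and right-moving Majorana--Weyl fermions $\psi$ and $\chi$ carry real representations $R_L$ and $R_R$, and
\begin{equation}
Z=\int DA\,D\psi\,D\chi\,\exp\Big[-\int d^2x\,(\psi D_-\psi+\chi D_+\chi)\Big].
\end{equation}
A complex representation is regarded as a real one of twice the dimension. We assume that no generator acts trivially on all the fermions. Until the last part of the note we also take the commutator subgroup of $K$ to be simply connected. The currents of each chirality generate an affine algebra whose level is the form $\frac12\tr_R X^2$, and the gauge anomaly cancels when
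\begin{equation}
\tr_{R_L}X^2=\tr_{R_R}X^2\qquad\text{for all }X\in\kk. \label{anom}
\end{equation}

The model is topological when both coset stress tensors vanish, that is, when the Sugawara tensor of each chirality equals the free one. The theorem of \cite{GNO} states that this happens for a representation $R$ if and only if $\kk\oplus R$ is the decomposition of a compact semisimple Lie algebra into the even and odd parts of an involution. Such a pair splits into irreducible ones, which we call \emph{blocks}. Table 1 gives Cartan's list of blocks \cite{Helgason}, with the levels written as subscripts \cite{SW}.

\begin{table}[t]
\centering\small
\begin{tabular}{lll|lll}
block & $\kk$ & $R$ & block & $\kk$ & $R$\\ \hline
$\bl U[m,n]$ & $su(m)_n\,su(n)_m\,u(1)$ & $(m,n)$ & FII & $so(9)_2$ & $16$\\
$\bl O[m,n]$ & $so(m)_n\,so(n)_m$ & $(m,n)$ & EI & $sp(4)_7$ & $42$\\
$\bl{Sp}[m,n]$ & $sp(m)_n\,sp(n)_m$ & $(2m,2n)$ & EII & $su(6)_6\,su(2)_{10}$ & $(20,2)$\\
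$\Ad(\mathfrak g)$ & $\mathfrak g_{h^\vee}$ & adjoint & EIII & $so(10)_4\,u(1)$ & $16$\\
$\bl{AI}(n)$, $n\ge3$ & $so(n)_{n+2}$ & $S^2_0$ & EIV & $(f_4)_3$ & $26$\\
$\bl{AII}(n)$, $n\ge2$ & $sp(n)_{n-1}$ & $\Lambda^2_0$ & EV & $su(8)_{10}$ & $70$\\
$\bl{CI}(n)$, $n\ge2$ & $su(n)_{n+2}\,u(1)$ & $S^2$ & EVI & $so(12)_8\,su(2)_{16}$ & $(32,2)$\\
$\bl{DIII}(n)$, $n\ge3$ & $su(n)_{n-2}\,u(1)$ & $\Lambda^2$ & EVII & $(e_6)_6\,u(1)$ & $27$\\
G & $su(2)_2\,su(2)_{10}$ & $(2,4)$ & EVIII & $so(16)_{16}$ & $128$\\
FI & $sp(3)_5\,su(2)_7$ & $(14',2)$ & EIX & $(e_7)_{12}\,su(2)_{28}$ & $(56,2)$
\end{tabular}
\caption{The blocks. Here $m\ge n\ge1$ in the first three rows, $\bl O[1,1]$ and $\bl O[2,2]$ are omitted, and a subscript 0 denotes the traceless part.}
\end{table}

In reading the table one uses $so(2)=u(1)$, $sp(1)=su(2)$ and
\begin{equation}
so(3)_k=su(2)_{2k},\quad so(4)_k=su(2)_k\,su(2)_k,\quad so(5)_k=sp(2)_k,\quad so(6)_k=su(4)_k .
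\end{equation}
Some blocks appear twice. We count each of them once, under the name on the right:
\begin{equation}
\begin{array}{lll}
\bl O[2,1]=\bl U[1,1], & \bl O[3,1]=\Ad(su(2)), & \bl O[4,1]=\bl{Sp}[1,1],\\
\bl O[4,2]=\bl U[2,2], & \bl{AI}(4)=\bl O[3,3], & \bl{AII}(2)=\bl O[5,1],\\
\bl{CI}(2)=\bl O[3,2], & \bl{DIII}(3)=\bl U[3,1], & \bl{DIII}(4)=\bl O[6,2].
\end{array}
\end{equation}
We write $s$ for $\bl U[1,1]$, a single complex fermion charged only under a $u(1)$. Every simple factor of $\kk$ acts on exactly one left block and one right block. The two decompositions into blocks need not agree, and this freedom is the source of the new models.

\vspace{5mm}
We begin with the Abelian factors. A block has at most one $u(1)$. If it has one, it is a complex representation of some dimension $n_a$ with a single charge $q_a$. The charges of the left blocks form a basis of the dual of the centre of $\kk$, and so do those of the right blocks. Mixed anomalies vanish because the generators of the simple factors are traceless. On the centre, eq.~(\ref{anom}) reads
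\begin{equation}
\sum_{a\ \rm left}n_aq_a^2=\sum_{b\ \rm right}n_bq_b^2 . \label{abel}
\end{equation}
Integer solutions exist if and only if the diagonal quadratic forms with entries $n_a$ and $n_b$ are isometric over the rationals. Each isometry gives a solution once denominators are cleared.

For Abelian $K$ every block is $s$, and the solutions are the rational orthogonal matrices. The $U(1)/U(1)$ model of \cite{RS} is the simplest of them. For general $K$, eq.~(\ref{abel}) looks like an additional arithmetic obstruction. We shall see that it never is one.

\vspace{5mm}
Now consider the non-Abelian factors. Call a simple algebra together with its level a \emph{node}. The \emph{content} of a block is the formal sum of its nodes, plus a symbol $u$ if it has a $u(1)$. Let $\cL$ and $\cR$ be the formal sums of the left and right blocks of a model. By eq.~(\ref{anom}) they have the same content. We write this as $\cL\sim\cR$ and call $\cL-\cR$ a \emph{relation}. Relations form an Abelian group, which we now compute.

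Table 1 gives at once the four series
\begin{equation}
\begin{array}{lrcll}
\rm I & \bl U[m,m]&\sim&2\,\Ad(su(m))+s & (m\ge2)\\
\rm II & \bl U[m+2,m]+s&\sim&\bl{CI}(m)+\bl{DIII}(m+2) & (m\ge2)\\
\rm III & \bl O[m+2,m]&\sim&\bl{AI}(m)+\Ad(so(m+2)) & (m\ge3)\\
\rm IV & \bl{Sp}[m+1,m]&\sim&\Ad(sp(m))+\bl{AII}(m+1) & (m\ge1)
\end{array}\label{series}
\end{equation}
and the eleven sporadic relations
\begin{equation}
\begin{array}{ll@{\qquad}ll}
1 & \bl{Sp}[1,1]+2s\sim2\,\bl U[2,1] & 7 & \bl{FII}+s\sim\bl O[9,2]\\
2 & \bl O[6,1]+s\sim\bl U[4,1] & 8 & \bl{EII}\sim\Ad(su(6))+\bl{AI}(3)\\
3 & \bl{Sp}[2,2]+2s\sim2\,\bl O[5,2] & 9 & \bl O[10,4]+s\sim\bl{EIII}+2\,\bl{AI}(3)\\
4 & \bl O[4,4]+4s\sim4\,\bl O[3,2] & 10 & \bl{EV}+s\sim\bl{CI}(8)\\
5 & \bl O[6,6]+2s\sim2\,\bl{CI}(4) & 11 & \bl O[16,16]\sim2\,\bl{EVIII}\\
6 & \bl G\sim\Ad(su(2))+\bl{AI}(3) & &
\end{array}\label{spor}
\end{equation}
The individual embeddings are classical \cite{SW}, and coincidences of levels of this kind are familiar from level-rank duality and from the Witt group of modular categories \cite{DMNO}. What we have to prove is that the list is complete.

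Call the first block of each of these relations \emph{leading}. It has coefficient one and appears in no other relation of the list. Hence the list is linearly independent, and by subtracting its members we can remove all leading blocks from any given relation. It remains to show that a relation $\sum x_BB$ among the non-leading blocks is zero. If a node occurs in just one block whose coefficient is not yet known to vanish, then that coefficient vanishes too. We apply this remark four times.

(i) The exceptional nodes are $(g_2)_4$, $(f_4)_3$, $(f_4)_9$, $(e_6)_6$, $(e_6)_{12}$, $(e_7)_{12}$, $(e_7)_{18}$ and $(e_8)_{30}$. Each occurs in a single block, so these blocks drop out.

(ii) Call a classical node \emph{large} if its algebra is not $su(2)$, $sp(2)$ or $su(4)$, and call the blocks U, O and Sp \emph{bifundamental}. A large node lies in exactly one bifundamental block. The large nodes that occur in the other non-leading blocks are
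\begin{gather}
su(m)_m,\quad su(m)_{m\pm2},\quad so(m)_{m\pm2},\quad sp(m)_{m\pm1},\quad so(10)_4,\quad so(16)_{16},\label{large1}\\
so(12)_8,\quad sp(4)_7,\quad sp(3)_5,\label{large2}
\end{gather}
with $su(3)_1$ omitted. Each occurs in exactly one such block. For the nodes (\ref{large1}) the bifundamental block is a leading one. For the nodes (\ref{large2}) it is $\bl O[12,8]$, $\bl{Sp}[7,4]$ or $\bl{Sp}[5,3]$, and the second nodes of these blocks, $so(8)_{12}$, $sp(7)_4$ and $sp(5)_3$, occur nowhere else. So every non-leading bifundamental block that has a large node has one which it shares with no other non-leading block. All these blocks drop out.

(iii) Each of the nodes (\ref{large1}) and (\ref{large2}) now occurs in a single surviving block. Hence all blocks with a large node drop out.

(iv) Write $a_k$, $b_k$, $c_k$ for $su(2)_k$, $sp(2)_k$, $su(4)_k$. Apart from $s$, the surviving blocks and their nodes are
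\begin{equation}
\begin{array}{llll}
\bl U[2,1]:a_1 & \Ad(su(2)):a_2 & \bl O[4,3]:2a_3+a_8 & \bl O[3,2]:a_4\\
\bl O[3,3]:2a_6 & \bl{AI}(3):a_{10} & \bl O[5,1]:b_1 & \bl O[5,2]:b_2\\
\Ad(sp(2)):b_3 & \bl O[5,4]:b_4+2a_5 & \bl O[5,5]:2b_5 & \bl{AI}(5):b_7\\
\bl U[4,1]:c_1 & \bl O[6,2]:c_2 & \bl O[6,3]:c_3+a_{12} & \Ad(su(4)):c_4\\
\bl O[6,5]:c_5+b_6 & \bl{CI}(4):c_6 & \bl{AI}(6):c_8 &
\end{array}
\end{equation}
No two of them share a node, so they drop out as well. The coefficient of $u$ then gives $x_s=0$. Thus eqs.~(\ref{series}) and (\ref{spor}) are a basis of the group of relations.

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{llll}
 & $K$ & $R_L$ & $R_R$\\ \hline
I & $SU(m)^2\times U(1)$ & $(m,\bar m)_1$ & $({\rm adj},1)+(1,{\rm adj})+1_m$\\
II & $U(m)\times U(m+2)$ & $V_1\otimes V_2+\det V_1\otimes(\det V_2)^{-1}$ & $S^2V_1+\Lambda^2V_2$\\
III & $Spin(m)\times Spin(m+2)$ & $(m,m+2)$ & $(S^2_0,1)+(1,{\rm adj})$\\
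IV & $Sp(m)\times Sp(m+1)$ & $(2m,2m+2)$ & $({\rm adj},1)+(1,\Lambda^2_0)$\\ \hline
1 & $SU(2)^2\times U(1)^2$ & $(2,2)+1_{(1,1)}+1_{(1,-1)}$ & $(2,1)_{(1,0)}+(1,2)_{(0,1)}$\\
2 & $SU(4)\times U(1)$ & $6+1_2$ & $4_1$\\
3 & $Sp(2)^2\times U(1)^2$ & $(4,4)+1_{(1,2)}+1_{(2,-1)}$ & $(5,1)_{(1,0)}+(1,5)_{(0,1)}$\\
4 & $SU(2)^4\times U(1)^4$ & $(2,2,2,2)+\sum_i1_{r_i}$ & $\sum_i3^{(i)}_{e_i}$\\
5 & $SU(4)^2\times U(1)^2$ & $(6,6)+1_{(1,3)}+1_{(3,-1)}$ & $(10,1)_{(1,0)}+(1,10)_{(0,1)}$\\
6 & $SU(2)^2$ & $(2,4)$ & $(3,1)+(1,5)$\\
7 & $Spin(9)\times U(1)$ & $16+1_3$ & $9_1$\\
8 & $SU(6)\times SU(2)$ & $(20,2)$ & $(35,1)+(1,5)$\\
9 & $Spin(10)\times SU(2)^2\times U(1)$ & $(10,2,2)+1_4$ & $(16,1,1)_1+(1,5,1)+(1,1,5)$\\
10 & $SU(8)\times U(1)$ & $70+1_6$ & $36_1$\\
11 & $Spin(16)^2$ & $(16,16)$ & $(128,1)+(1,128)$
\end{tabular}
\caption{The basic chiral models. Subscripts on dimensions are Abelian charges. Charged fermions are complex and the others are real. In row II, $V_1$ and $V_2$ are the defining representations. In row 4, the $e_i$ are the unit vectors and the $r_i$ are $(0,1,1,1)$, $(-1,0,1,-1)$, $(-1,-1,0,1)$, $(-1,1,-1,0)$.}
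\end{table}

We return to the Abelian anomaly. Table 2 gives charges that solve eq.~(\ref{abel}) for each basic relation. For series II, write $X=(X_1,X_2)$. The trace of $X^2$ over either complex representation is then
\begin{equation}
(m+2)\,\tr X_1^2+(\tr X_1)^2+m\,\tr X_2^2+(\tr X_2)^2 .
\end{equation}
In the other rows the check is immediate. For example, the $r_i$ of row 4 are orthogonal and have squared length 3.

Let $\cL-\cR$ be any relation. Expand it in the basis and move the negative terms across. This gives an identity $\cL+\mathcal A=\cR+\mathcal B$ between sums of blocks, where $\mathcal A$ and $\mathcal B$ are made of opposite sides of basic relations. By Table 2 the rational quadratic forms of $\mathcal A$ and $\mathcal B$ are isometric. Witt's cancellation theorem \cite{Serre} then shows that those of $\cL$ and $\cR$ are isometric. We have proved the following classification.

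\emph{Two sums of blocks $\cL$ and $\cR$ describe the left and right fermions of an anomaly-free topological coset if and only if $\cL-\cR$ is an integer combination of the relations (\ref{series}) and (\ref{spor}). The combination is unique. All models with given $\cL$ and $\cR$ are obtained by choosing a level-preserving isomorphism between the two semisimple algebras, a rational isometry between the two forms in (\ref{abel}), and a global form of the group.}

By the criterion of \cite{DGY}, this is also the list of gapped massless $QCD_2$ theories. The automorphism construction gives exactly the models with $\cL=\cR$. The five rows of Table 2 with eight real fermions of each chirality (I with $m=2$, IV with $m=1$, and 1, 2, 6) are restrictions of the $Spin(8)$ model to subgroups. To our knowledge the others have not been considered before.

Combinations of relations need not be products of models. The difference of relations 8 and 6, for instance, gives $SU(6)\times SU(2)\times SU(2)$ with
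\begin{equation}
R_L=(20,2,1)+(1,1,3),\qquad R_R=(35,1,1)+(1,4,2).
\end{equation}

\vspace{5mm}
We now turn to the partition function. From here on $Z$ refers to the torus with antiperiodic spin structure, where no local counterterm can change it. It equals the number of vacua. These are the pairs of a left and a right affine primary of the same weight, counted modulo large gauge transformations \cite{KORS,DGY}.

It is convenient to label weights by conjugacy classes. Let $\rho$ be the Weyl vector of $\kk$, and put
\begin{equation}
\kappa(X,X)=\tfrac12\big(\tr_\kk X^2+\tr_RX^2\big),\qquad
\xi_\lambda=\kappa^{-1}(\lambda+\rho),\qquad x_\lambda=e^{2\pi i\xi_\lambda}.
\end{equation}
The form $\kappa$ is the same for both chiralities, and on a simple factor it is the shifted level $k+h^\vee$. Integrable weights modulo large gauge transformations correspond one-to-one to the conjugacy classes $x_\lambda$ that are regular, meaning that no root equals 1 on them.

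We use the following branching theorem \cite{KP,CKMP}. Let $\hat\rho$ be the Weyl vector of the affine algebra with integer modes in $\kk$ and half-odd-integer modes in $R$. The primaries of the fermionic Fock space have multiplicity one. Their shifted weights $\lambda+\rho$ are the finite parts of those Weyl images of $\hat\rho$ that are dominant for the affine algebra of $\kk$.

This statement can be made explicit, as was done for the adjoint representation in \cite{CMP}. Let $Q(R)$ be the lattice generated by the roots $\alpha$ of $\kk$ and the weights $\beta$ of $R$. The real affine roots are $\alpha+n\delta$ and $\beta+(n+\frac12)\delta$. Their pairings with the shifted weight are $\alpha(\xi_\lambda)+n$ and $\beta(\xi_\lambda)+n+\frac12$. For $\lambda\in Q(R)$ the shifted weight is integral. Modulo $\delta$, the only regular dominant integral weight of this level is $\hat\rho$. So the shifted weight lies in the Weyl orbit of $\hat\rho$ exactly when none of the pairings vanishes. The set of classes occurring in the Fock space is therefore
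\begin{equation}
A(R)=\{\,x_\lambda:\ \lambda\in Q(R),\ x_\lambda\text{ is regular and has no eigenvalue }{-1}\text{ on }R\,\},\label{crit}
\end{equation}
and
\begin{equation}
Z=|A(R_L)\cap A(R_R)| .\label{Z}
\end{equation}

There is no need to require $\lambda$ to be dominant in eq.~(\ref{crit}). Indeed, $\kappa(\eta)=\frac12\sum_\gamma\gamma(\eta)\gamma$, where $\gamma$ runs over all roots and weights, and these come in opposite pairs. So $\kappa(\eta)\in Q(R)$ whenever every $\gamma(\eta)$ is an integer. It follows that $\rho+Q(R)$ is invariant under the affine Weyl group of $\kk$ and under large gauge transformations. It also follows that $A(R)$ is invariant under multiplication by central elements that act trivially on $R$.

For $U(N)$ with a fundamental Dirac fermion, every primary is a filled Fermi sea and so is a large gauge transform of the Fock vacuum. Eq.~(\ref{Z}) then gives $Z=1$, in agreement with \cite{RS}.

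The four series can be treated together. Let $x_1$ and $x_2$ be the components of $x$ in the two non-Abelian factors, and consider their eigenvalues $y$ in the defining representations. We encode these in two sets $S_1$ and $S_2$.

In series I, the right lattice forces the $U(1)$ component $t$ to satisfy $t^m=1$, and we take the eigenvalues of $tx_1$ and of $x_2$. In series II, where $\kappa$ is $2m+2$ times the standard form, we take the eigenvalues of $x_1$ and $x_2$. In series III and IV we take the numbers $y+1/y$, one for each pair of eigenvalues, leaving out the unpaired eigenvalue 1 of $so(2r+1)$.

By regularity and the right lattice condition, $S_1$ and $S_2$ consist of distinct elements of a finite set $\Omega$. This set has an involution $\tau$ with $r$ two-element orbits and $f$ fixed points:
\begin{equation}
\begin{array}{l|llll}
 & \Omega & \tau & r & f\\ \hline
\rm I & \{y:\ y^{2m}=(-1)^{m-1}\} & y\mapsto-y & m & 0\\
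\rm II & \{y:\ y^{2m+2}=(-1)^{m+1}\} & y\mapsto-1/y & m & 2\\
\rm III & \{y+1/y:\ y^{2m}=(-1)^m\} & \text{sign change} & \lfloor m/2\rfloor & 1\\
\rm IV & \{y+1/y:\ y^{4m+4}=1,\ y\ne\pm1\} & \text{sign change} & m & 1
\end{array}
\end{equation}
In each case $|S_1|=r$ and $|S_2|=r+f$.

The bifundamental has no eigenvalue $-1$ exactly when $S_2$ is disjoint from $\tau S_1$, that is, when $S_2=\Omega\setminus\tau S_1$. This is the usual level-rank rule. The right block of the first factor requires $S_1$ to be disjoint from $\tau S_1$. So $S_1$ contains one element of each two-element orbit, and $S_2$ is $S_1$ together with the fixed points. The right block of the second factor only forbids two distinct elements of $S_2$ that are exchanged by $\tau$, and this condition now holds automatically.

It remains to check the lattice conditions. In series II and IV, and in series III for even $m$, the right lattice requires the components of each weight to have an even sum. Replacing an element by its $\tau$-partner changes this sum by an even number, so the parity is that of $\lambda=0$. In series I, III and IV the left lattice contains the right one. In series II the left lattice requires $\det x_1=\det x_2$. This holds because the fixed points $\pm i$ have product 1, and it gives the left singlet the eigenvalue 1.

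We can now count. In series I, the condition $\det x_1=1$ keeps half of the $2^m$ sets $S_1$, and $t$ takes $m$ values. In series III, exactly one of $\pm1$ occurs among the eigenvalues of each $x_i$. Hence $S_i$ determines a single class of the special orthogonal group, and this class has two distinct lifts to the spin group. For the groups of Table 2 we obtain
\begin{equation}
Z_{\rm I}=m\,2^{m-1},\qquad Z_{\rm II}=2^m,\qquad Z_{\rm III}=2^{\lfloor m/2\rfloor+2},\qquad Z_{\rm IV}=2^m .
\end{equation}

\vspace{5mm}
Our last task is to find the models that share the value $Z=1$ with the $G/G$ model of \cite{RS}. We do this for semisimple gauge groups of arbitrary global form.

Let $K$ be the simply connected group, and let $C_0$ be its central subgroup acting trivially on all fermions. An element $z\in C_0$ defines a topological local operator, which maps the vacuum labelled by $x$ to a multiple of the one labelled by $zx$. For $C\subset C_0$, the vacua of the $K/C$ model with a given discrete theta angle form the corresponding eigenspace of $C$ \cite{HHPS,KORS}. A free orbit of $C_0$ contributes $|C_0/C|$ vacua to every such eigenspace.

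The orbit of $x_0$ is free. Its elements are the simple currents, whose weights on each factor are either zero or $k$ times a fundamental weight. So $Z=1$ requires $C=C_0$, and it requires that $A(R_L)\cap A(R_R)$ contain no second free orbit. Join two simple factors when they lie in a common block. Both $C_0$ and the space of vacua factorize over the connected components, so we may assume that the model is connected.

We look for a second orbit by using Galois symmetry, in the spirit of \cite{CG}. Let $M$ be an even common multiple of the orders of $x_0$ and of the centre, and let $p$ be prime to $M$. Then $x_0^p=x_\lambda$ with $\lambda=(p-1)\rho$, which lies in the root lattice. The eigenvalues of $x_0^p$ on $\kk$, $R_L$ and $R_R$ are Galois conjugates of those of $x_0$. By eq.~(\ref{crit}), $x_0^p$ labels a vacuum. Its orbit is free, because $x_0$ is a power of $x_0^p$. Hence $Z=1$ forces $x_0^p$ to be conjugate to some $zx_0$, and so
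\begin{equation}
|\chi(x_0^p)|=|\chi(x_0)|\label{gal}
\end{equation}
for every irreducible character $\chi$.

Put $[a]_H=\sin(\pi a/H)/\sin(\pi/H)$. The defining characters of $su(n)_k$, $so(n)_k$ and $sp(n)_k$ take at $x_0$ the values
\begin{equation}
[n]_{n+k},\qquad [n-1]_{n+k-2}+1,\qquad [2n+1]_{2(n+k+1)}-1 .
\end{equation}
Their values at $x_0^p$ follow on replacing $\pi$ by $p\pi$.

For $H\ge3$ with $H\neq6$, there is a residue prime to $H$ between $H/4$ and $3H/4$. It is $(H-1)/2$ for odd $H$, $H/2-1$ for $H$ divisible by 4, and $H/2-2$ otherwise. Lift it to an integer $p$ prime to $M$. Then $|\sin(\pi p/H)|\ge1/\sqrt2$, so the bracket evaluated at $x_0^p$ has modulus at most $\sqrt2$.

On the other hand, $[a]_H\ge2\cos(\pi/H)>\sqrt2$ when $2\le a\le H-2$ and $H\ge5$. For $sp(n)_k$ with $n,k\ge2$ and $n+k\ge5$, the bracket is at least $[5]_{12}=2+\sqrt3$, so that $\chi(x_0)\ge1+\sqrt3>1+\sqrt2$. Therefore the only classical nodes compatible with eq.~(\ref{gal}) are those of level one and
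\begin{equation}
su(2)_2,\quad su(2)_4,\quad su(3)_3,\quad su(4)_2,\quad sp(2)_2,\quad so(n)_2\ \ (n\ge7).
\end{equation}

We now list the blocks of Table 1 that have no $u(1)$ and no other classical nodes. Grouped so that different groups share no node, they are
\begin{gather}
\{\bl{Sp}[2,2]\},\quad\{\bl{Sp}[4,1],\bl O[4,4]\},\quad\{\bl{FII}\},\quad\{\bl{EIV}\},\quad\{\Ad(\mathfrak g)\}\ \ (\mathfrak g\text{ exceptional}),\label{bad}\\
\{\bl O[n,1]\}\ \ (n\ge6),\quad\{\bl{Sp}[1,1]\},\quad\{\Ad(su(2)),\bl{Sp}[2,1],\bl O[5,1]\},\quad\{\Ad(su(3))\}.\label{good}
\end{gather}
A connected model uses the blocks of a single group.

For the groups (\ref{bad}), each simple factor acts through the same irreducible representation in its left and right blocks. These representations are
\begin{itemize}
\item the 4 of $sp(2)_2$;
\item the 8 of $sp(4)_1$ and the 2 of $su(2)_4$;
\item the 16 of $so(9)_2$;
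\item the 26 of $(f_4)_3$;
\item the adjoint of an exceptional algebra.
\end{itemize}
The state with one fermion in each left block is primary, and it has the same weight as the corresponding right state. It thus gives a vacuum, which is not a simple current.

The orbit of this vacuum is free. The centres of $Sp(2)$, $Sp(4)$ and $SU(2)$ send the weights 4, 8 and 2 to 16, 48 and 4. The centres of $E_6$ and $E_7$ move the adjoint weight, since they move its affine Dynkin label $k-2$ to a node where the label was zero. In the remaining cases $C_0$ is trivial. So none of the groups (\ref{bad}) gives $Z=1$.

For the groups (\ref{good}), eq.~(\ref{crit}) gives the following sets, with weights denoted by dimensions:
\begin{equation}
\begin{array}{ll}
\bl O[n,1]:\ \{1,n\}, & \bl{Sp}[1,1]:\ \{(1,1),(2,2)\},\\
\Ad(su(2)):\ \{1,3\}, & \bl{Sp}[2,1]:\ \{(1,1),(4,2),(5,3)\},\\
\Ad(su(3)):\ \{1,10,\overline{10},8\}. &
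\end{array}
\end{equation}
Each of these blocks has at most two simple factors. A connected model is therefore a single factor, an open chain or a closed chain, and the links of a chain are alternately left- and right-moving. Along a chain, the weight on one factor fixes all the others.

The $Spin(8)$ model with two different eight-dimensional representations has only the vacuum $x_0$. A closed chain of blocks $\bl{Sp}[2,1]$ has a free $\ZZ_2$ orbit and one fixed class. The model $\Ad(su(3))$ has a free $\ZZ_3$ orbit and one fixed class. A fixed class contributes to exactly one theta angle. In all other cases $C_0=\ZZ_2$ and the vacua form a single free orbit. This proves the following.

\emph{A topological fermionic coset with semisimple gauge group has $Z=1$ if and only if the group acts faithfully on the fermions and each connected component is one of these:}
\begin{itemize}
\item[(a)] \emph{$Spin(8)$, with different eight-dimensional representations on the left and on the right;}
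\item[(b)] \emph{$SO(n)$, $n=3$ or $n\ge5$, with a vector of each chirality, at either theta angle;}
\item[(c)] \emph{a closed chain of $SU(2)$ factors linked by representations $(2,2)$, at either theta angle;}
\item[(d)] \emph{an open chain of alternating $SU(2)$ and $Sp(2)$ factors linked by representations $(2,4)$, with a 3 or a 5 at each end whose chirality is opposite to that of the adjacent link, at either theta angle;}
\item[(e)] \emph{a closed chain of alternating $SU(2)$ and $Sp(2)$ factors linked by representations $(2,4)$, at one of its two theta angles;}
\item[(f)] \emph{$SU(3)/\ZZ_3$ with an adjoint of each chirality, at two of its three theta angles.}
\end{itemize}
\emph{In (c), (d) and (e) the links alternate in chirality, and the group is divided by the diagonal $\ZZ_2$.}

In particular, the example of \cite{CGS} is the only connected one with a simply connected gauge group. The chains (d) with an even number of factors have $\cL\neq\cR$. They form an infinite family of chiral models with a unique vacuum that the automorphism construction does not reach.

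\vspace{5mm}
To sum up, we have classified the topological fermionic cosets without assuming any relation between the two chiralities. The ways in which the left and right fermions can differ are generated by four series and eleven sporadic relations, and the Abelian anomaly can always be cancelled. We have computed the torus partition function of the series, and we have found every semisimple model for which it equals 1.

Two problems are left open. For the sporadic models, eq.~(\ref{Z}) reduces $Z$ to a finite enumeration, which we have not carried out. We have also not classified the models with $Z=1$ whose gauge group contains Abelian factors, where the answer depends on the charge lattice. Such a classification could supply new mechanisms of symmetric mass generation in two dimensions.

\end{document}
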